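\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\br}{\bm{r}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bz}{\bm{z}}
\newcommand{\one}{\bm{1}}
\newcommand{\bK}{\wt{\bm{K}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Ge--Hua theorem]{A short proof of the Ge--Hua theorem on the hyperbolic combinatorial Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Hua proved that a triangulated closed 3-manifold with at least 23 tetrahedra at every vertex carries a real or virtual hyperbolic ball packing of zero extended curvature, and that a real such packing attracts the extended combinatorial Yamabe flow exponentially fast. We give a short, self-contained proof. It rests on one formula for the solid angles, valid for real and virtual tetrahedra alike, and on one explicit Lyapunov function. It needs no volume functional, convex extension or computer algebra. The argument also gives their non-existence theorem for at most 22 tetrahedra at every vertex, and shows that with at least 23 the flow converges even when the limit is virtual.
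\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ball packings of triangulated 3-manifolds were introduced by Cooper and Rivin \cite{CR} as a counterpart of Thurston's circle packings \cite{Th}. Following the combinatorial Ricci flow of Chow and Luo \cite{CL}, Glickenstein \cite{G1,G2} deformed Euclidean ball packings by a combinatorial Yamabe flow, whose convergence was studied further by Ge, Jiang and Shen \cite{GJS}. The hyperbolic version is due to Ge and Hua \cite{GH}, and Ji \cite{Ji} has recently considered it on infinite triangulations. The purpose of this paper is to give a simpler proof of the main results of \cite{GH}.

Let $\T$ be a triangulation of a closed 3-manifold $M$, with vertices $1,\dots,N$. The \emph{tetra-degree} $d_i$ counts the tetrahedra containing the vertex $i$. A \emph{ball packing} is a vector of radii $\br\in\R_+^N$, where $\R_+=(0,\infty)$; it gives the edge $\{ij\}$ the length $r_i+r_j$. Put $y_i=\coth r_i$. By the hyperbolic Descartes theorem (see \cite{CR,LMW}), the six lengths on a tetrahedron $\{ijkl\}$ are those of a non-degenerate tetrahedron in $\HH^3$ exactly when
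\[
Q:=(y_i+y_j+y_k+y_l)^2-2(y_i^2+y_j^2+y_k^2+y_l^2)+4>0.
\]
The tetrahedron is then called \emph{real}, and $\alpha_i$ denotes its solid angle at $i$. Otherwise it is \emph{virtual}, and its radii lie in exactly one of the four sets
\[
D_i=\Big\{y_i\ge y_j+y_k+y_l+2\sqrt{y_jy_k+y_ky_l+y_ly_j+1}\Big\},
\]
as we check in Proposition~\ref{prop:formula}. Following Xu \cite{Xu}, the \emph{extended solid angle} $\wt\alpha_i$ equals $\alpha_i$ if $Q>0$, equals $2\pi$ on $D_i$, and equals $0$ on $D_j\cup D_k\cup D_l$. A ball packing is real if all its tetrahedra are, and virtual otherwise. Its \emph{extended combinatorial scalar curvature} is
\[
\wt K_i=4\pi-\sum_{\tau\ni i}\wt\alpha_i^{\,\tau},
\]
where $\tau$ runs over the tetrahedra at $i$. The \emph{extended combinatorial Yamabe flow} is
\begin{equation}\label{eq:flow}
\frac{dr_i}{dt}=-\wt K_i(\br)\sinh r_i,\qquad 1\le i\le N.
\end{equation}
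It has a unique solution on $[0,\infty)$ for each initial value; this is proved again in Section~\ref{sec:flow}. The main theorem of \cite{GH} is the following.

\begin{theorem}[Ge--Hua]\label{thm:23}
Suppose that $d_i\ge 23$ for every vertex $i$. Then some ball packing $\br^*$, real or virtual, satisfies $\bK(\br^*)=0$. If a real ball packing $\br^*$ satisfies this equation, then every solution of \eqref{eq:flow} in $\R^N_+$ converges to $\br^*$ exponentially fast.
\end{theorem}

We also recover its two companions.

\begin{theorem}[Ge--Hua]\label{thm:22}
Suppose that $d_i\le 22$ for every vertex $i$. Then $\bK$ has no zero in $\R^N_+$, and every solution of \eqref{eq:flow} tends to $\bm 0$.
\end{theorem}

\begin{corollary}[Ge--Hua]\label{cor:regular}
Suppose that all tetra-degrees equal $d$. If $d\ge23$, then $\bK$ has exactly one zero, this zero is real, and every solution of \eqref{eq:flow} converges to it exponentially fast. If $d\le22$, then $\bK$ has no zero and every solution tends to $\bm 0$.
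\end{corollary}

When there is no real zero, the argument of \cite{GH} gives convergence along a sequence of times. A few more lines give full convergence.

\begin{theorem}\label{thm:virtual}
Suppose that $d_i\ge23$ for every vertex $i$. Then every solution of \eqref{eq:flow} converges to a real or virtual ball packing with $\bK=0$.
\end{theorem}

The proof in \cite{GH} builds the Cooper--Rivin functional from the Schl\"afli formula and extends it convexly by a lemma of Luo \cite{Luo}. It also uses derivatives found by symbolic computation, a limit analysis of degenerating tetrahedra, separate estimates for small and for large balls, a mollification argument for uniqueness, and linearized stability for the rate. Here the geometry is reduced to the formula
\[
\wt\alpha_i=2(\phi_j+\phi_k+\phi_l)-\pi,
\]
where $\phi_1,\dots,\phi_4$ are explicit continuous functions of the radii. Differentiating it once shows that the Jacobian of the solid angles is negative definite, and gives a two-sided comparison with the regular tetrahedron. Existence then follows from Brouwer's theorem. Uniqueness of the flow and exponential convergence both follow from the single identity \eqref{eq:dL}. Apart from the criterion $Q>0$, which is part of the setting, we use only textbook facts.

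\begin{remark}
Several of the ideas come from earlier work.
\begin{enumerate}
\item Testing the curvature at a smallest or largest ball is the idea of Ge and Hua. The first half of Theorem~\ref{thm:compare}, and the segment used to prove it, are theirs. So is an equivalent form of \eqref{eq:Hij}, whose Euclidean version goes back to Glickenstein \cite{G1,G2}. The second half of Theorem~\ref{thm:compare} sharpens their upper bound.
\item He, Hu and Lei \cite{HHL} showed that the three sums of opposite dihedral angles of a real tetrahedron agree; the Euclidean case is due to Katsuura \cite{Ka}. This amounts to a splitting $\beta_{ij}=\phi_k+\phi_l$ of the dihedral angles, which they use to recover the radii from the solid angles. We claim no novelty for the splitting. Our point is that its closed form also covers virtual tetrahedra and can be differentiated by hand.
\item Definiteness of the Jacobian was stated in \cite{CR}, and the plan of deforming to a regular tetrahedron is Rivin's \cite{Ri}. In \cite{Ri}, invertibility along the deformation is inferred from that of a $6\times6$ Hessian. That step needs a further argument, since a non-degenerate form can degenerate on a subspace. He, Xu and Zheng \cite{HXZ} prove definiteness in the wider setting of intersecting balls. They too use the Gram matrix $A+\by\by^T$ and the signs of the $h_i$ below. In our setting invertibility is visible from the factorization \eqref{eq:H}.
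\item Lemma~\ref{lem:monotone} is the monotonicity behind Xu's rigidity theorem \cite{Xu}. Our Lyapunov function is a Bregman distance, used as in \cite{ABB}, and Theorem~\ref{thm:virtual} follows a standard argument for monotone flows, cf.\ \cite{Br}.
\end{enumerate}
\end{remark}

Section~\ref{sec:tetra} treats a single tetrahedron. Section~\ref{sec:flow} passes to triangulations and proves long time existence and uniqueness for the flow. The results stated above are proved in Section~\ref{sec:proofs}.

\section{Solid angles of hyperbolic tetrahedra}\label{sec:tetra}

\subsection{A formula for real and virtual tetrahedra}
In this section $\br\in\R^4_+$, the letters $i,j,k,l$ stand for $1,2,3,4$ in any order, and $\one=(1,1,1,1)^T$. Let $A$ be the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere, so that $A^2=4I$. Set $\bh=A\by$. Then
\[
h_i=y_j+y_k+y_l-y_i,\qquad Q=\by\cdot\bh+4,\qquad \frac{\partial Q}{\partial y_i}=2h_i .
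\]
We need three identities:
\begin{align}
h_k+h_l&=2(y_i+y_j),\label{eq:a}\\
Q+h_i^2&=4(y_jy_k+y_ky_l+y_ly_j+1),\label{eq:b}\\
h_jh_k+h_kh_l+h_lh_j-Q&=4(y_i^2-1).\label{eq:c}
\end{align}
The first two follow by expanding. The third follows from them, because its left side is $(h_j+h_k)(h_j+h_l)-(Q+h_j^2)$.

By \eqref{eq:b}, $h_i\neq0$ whenever $Q\le0$. Hence
\[
\phi_i:=\arg\Big(\sqrt{\max\{Q,0\}}+\sqrt{-1}\,h_i\Big)\in\Big[-\frac\pi2,\frac\pi2\Big]
\]
is a continuous function on all of $\R^4_+$. Where $Q>0$ we put $\bz=\bh/\sqrt Q$, so that $z_i=\tan\phi_i$. From $A\bh=4\by$ and $\by\cdot\bh=Q-4$ we get
\begin{equation}\label{eq:inverse}
(A+\by\by^T)(A-\bz\bz^T)=4I+\Big(1-\frac4Q-\frac{Q-4}{Q}\Big)\by\bh^T=4I .
\end{equation}

\begin{proposition}\label{prop:formula}
The sets $D_1,\dots,D_4$ partition $\{Q\le0\}$, and on all of $\R^4_+$
\begin{equation}\label{eq:formula}
\wt\alpha_i=2(\phi_j+\phi_k+\phi_l)-\pi .
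\end{equation}
In particular $\wt\alpha_i$ is continuous.
\end{proposition}

\begin{proof}
Suppose that $Q>0$, and let $p_1,\dots,p_4\in\R^{3,1}$ be the vertices in the hyperboloid model. Since $\langle p_i,p_i\rangle=-1$ and $\langle p_i,p_j\rangle=-\cosh(r_i+r_j)$, the basis $p_i/\sinh r_i$ has Gram matrix $-(A+\by\by^T)$. The dual basis consists of inward normals to the faces, the $l$-th vector being normal to the face opposite $p_l$. By \eqref{eq:inverse} its Gram matrix is $\frac14(\bz\bz^T-A)$. So the dihedral angle $\beta_{ij}$ at the edge $\{ij\}$ satisfies
\[
\cos\beta_{ij}=\frac{1-z_kz_l}{\sqrt{(1+z_k^2)(1+z_l^2)}}=\cos(\phi_k+\phi_l).
\]
By \eqref{eq:a}, $0<\phi_k+\phi_l<\pi$. Thus $\beta_{ij}=\phi_k+\phi_l$, and \eqref{eq:formula} follows from $\alpha_i=\beta_{ij}+\beta_{ik}+\beta_{il}-\pi$.

Suppose that $Q\le0$. Then $\by\cdot\bh<0$, so some $h_m$ is negative, and the other three are positive by \eqref{eq:a}. By \eqref{eq:b}, $D_m=\{Q\le0,\ h_m<0\}$, which gives the partition. On $D_m$ we have $\phi_m=-\pi/2$, and the other three angles equal $\pi/2$. The right side of \eqref{eq:formula} is therefore $2\pi$ for $i=m$ and $0$ for $i\ne m$.
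\end{proof}

For $\br=s\one$ we have $h_i=2\coth s$ and $Q=8\coth^2s+4>0$. The solid angle of this regular tetrahedron is therefore
\[
a(s):=6\arctan\frac1{\sqrt{2+\tanh^2s}}-\pi .
\]
Thus $a'<0$ on $\R_+$, $a(s)\to0$ as $s\to\infty$, and $a(s)\to a_0:=3\arccos\frac13-\pi=0.5512\ldots$ as $s\to0$. The number 23 enters only through
\begin{equation}\label{eq:23}
22\,a_0<4\pi<23\,a_0 .
\end{equation}

\subsection{The Jacobian of the solid angles}
Put $H=(\partial\alpha_i/\partial r_j)$ where $Q>0$, and $H=0$ where $Q\le0$.

\begin{proposition}\label{prop:jacobian}
Suppose that $Q>0$.
\begin{enumerate}
\item If $i\ne j$ and one of $r_i,r_j$ is a smallest radius, then $H_{ij}>0$.
\item $H$ is symmetric and negative definite.
\end{enumerate}
\end{proposition}

\begin{proof}
Differentiating $\bz=A\by/\sqrt Q$ gives $d\bz=Q^{-1/2}(A-\bz\bz^T)\,d\by$. Moreover $dy_m=-(y_m^2-1)\,dr_m$, $d\phi_m=dz_m/(1+z_m^2)$, and $d\bm\alpha=2(A+I)\,d\bm\phi$ by \eqref{eq:formula}. Hence
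\begin{equation}\label{eq:H}
H=-\frac2{\sqrt Q}\,(A+I)\,\diag\Big(\frac1{1+z_m^2}\Big)\,(A-\bz\bz^T)\,\diag(y_m^2-1).
\end{equation}
Every factor is invertible, by $(A+I)(A-I)=3I$ and \eqref{eq:inverse}. So $H$ is invertible. For $i\ne j$ we read off
\begin{align}
H_{ij}&=\frac{2(y_j^2-1)}{\sqrt Q}\Big(1+\frac{z_jz_k-1}{1+z_k^2}+\frac{z_jz_l-1}{1+z_l^2}\Big)\notag\\
&=\frac{2(y_j^2-1)}{\sqrt Q}\cdot\frac{(1+z_kz_l)(z_jz_k+z_kz_l+z_lz_j-1)}{(1+z_k^2)(1+z_l^2)}\notag\\
&=\frac{8(y_i^2-1)(y_j^2-1)(1+z_kz_l)}{Q^{3/2}(1+z_k^2)(1+z_l^2)},\label{eq:Hij}
\end{align}
where the last step is \eqref{eq:c}. So $H$ is symmetric. If $r_i$ or $r_j$ is smallest, then $y_i$ or $y_j$ is largest, so $h_k,h_l>0$. This proves (1).

For (2), let $r_i$ be a smallest radius and move along the segment from $\br$ to $r_i\one$. On it $y_i$ is constant and largest. For each $j\ne i$, the coordinate $y_j$ is non-decreasing and $\partial Q/\partial y_j=2h_j>0$. Hence $Q$ stays positive, $H$ stays symmetric and invertible, and its signature does not change. At the endpoint, permutation symmetry gives $H=\lambda I+\mu\one\one^T$. Here $\mu>0$ by (1), and $\lambda+4\mu=a'(r_i)<0$. So both eigenvalues $\lambda+4\mu$ and $\lambda$ are negative.
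\end{proof}

The next observation lets us cross the set $Q=0$ freely.

\begin{lemma}\label{lem:segment}
On any segment $\br+s\bv$, $0\le s\le1$, in $\R^4_+$, the continuous function $\wt{\bm\alpha}$ has derivative $H\bv$ for all but finitely many $s$.
\end{lemma}

\begin{proof}
$Q$ is real analytic in $s$, so it vanishes identically or has finitely many zeros. On an interval where $Q>0$ the claim is the chain rule. On an interval where $Q\le0$, each $\wt\alpha_i$ is continuous with values in $\{0,2\pi\}$, hence constant.
\end{proof}

\subsection{A comparison principle}

\begin{theorem}\label{thm:compare}
Let $\br\in\R^4_+$ be real or virtual. If $r_i$ is a smallest radius, then $\wt\alpha_i(\br)\ge a(r_i)$. If $r_i$ is a largest radius, then $\wt\alpha_i(\br)\le a(r_i)$.
\end{theorem}

\begin{proof}
In both cases we join $\br$ to $r_i\one$ by a polygonal path on which $r_i$ is constant, and apply Lemma~\ref{lem:segment} and Proposition~\ref{prop:jacobian}(1).

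If $r_i$ is smallest, take the straight segment. Then $r_i$ remains smallest and the other radii do not increase, so $\wt\alpha_i$ does not increase.

If $r_i$ is largest, replace every $r_m$ by $\max\{r_m,s\}$, and let $s$ grow from $\min_m r_m$ to $r_i$. At each moment only smallest radii move, and they increase. So $\wt\alpha_i$ does not decrease.
\end{proof}

\section{Ball packings and the extended combinatorial Yamabe flow}\label{sec:flow}

\subsection{Two properties of the curvature}
We return to $(M,\T)$. The map $\bK:\R^N_+\to\R^N$ is bounded, and it is continuous by Proposition~\ref{prop:formula}. Summing Theorem~\ref{thm:compare} over the tetrahedra at $i$ gives
\begin{equation}\label{eq:barrier}
\begin{aligned}
\wt K_i(\br)&\le4\pi-d_i\,a(r_i)&&\text{if } r_i=\min\nolimits_m r_m,\\
\wt K_i(\br)&\ge4\pi-d_i\,a(r_i)&&\text{if } r_i=\max\nolimits_m r_m.
\end{aligned}
\end{equation}
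The second property is monotonicity.

\begin{lemma}\label{lem:monotone}
For all $\br,\br^*\in\R^N_+$,
\[
\big(\bK(\br)-\bK(\br^*)\big)\cdot(\br-\br^*)\ge0,
\]
and equality forces $\bK(\br)=\bK(\br^*)$. If $\br^*$ is real and $B\subset\R^N_+$ is bounded, then there is $c>0$ such that the left side is at least $c\,|\br-\br^*|^2$ for all $\br\in B$.
\end{lemma}

\begin{proof}
Let $\bv=\br-\br^*\neq\bm0$ and $f(s)=\bK(\br^*+s\bv)\cdot\bv$. The left side is $f(1)-f(0)$. The function $f$ is continuous, and by Lemma~\ref{lem:segment}, for all but finitely many $s$,
\[
f'(s)=-\sum_\tau\bv_\tau^TH_\tau\bv_\tau .
\]
Here $\bv_\tau$ is the restriction of $\bv$ to the vertices of $\tau$, and $H_\tau$ is the matrix $H$ of $\tau$ at $\br^*+s\bv$. Each $H_\tau$ is negative definite or zero, so $f$ is non-decreasing. If $f(1)=f(0)$, then all $H_\tau\bv_\tau$ vanish for these $s$, and $\bK$ is constant on the segment.

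If $\br^*$ is real, there are $\delta,\lambda>0$ such that $H_\tau\le-\lambda I$ for all $\tau$ within distance $\delta$ of $\br^*$. Every vertex lies in a tetrahedron, so $f'(s)\ge\lambda|\bv|^2$ while $s|\bv|\le\delta$. Hence $f(1)-f(0)\ge\lambda\min\{1,\delta/|\bv|\}\,|\bv|^2$, and $|\bv|$ is bounded for $\br\in B$.
\end{proof}

\subsection{Long time existence}

\begin{proposition}\label{prop:existence}
For every $\br(0)\in\R^N_+$, the flow \eqref{eq:flow} has a solution on $[0,\infty)$. Every solution is bounded. If all $d_i\ge23$, every solution stays in a cube $[b_-,b_+]^N$ with $b_->0$.
\end{proposition}

\begin{proof}
Peano's theorem gives a local solution. Choose $b_+>\max_i r_i(0)$ with $d_i\,a(b_+)<4\pi$ for all $i$. If some $r_i$ reached $b_+$, then at the first such time it would be a largest radius, with $r_i'\ge0$. But \eqref{eq:barrier} gives $\wt K_i>0$, that is, $r_i'<0$. So all radii stay below $b_+$.

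If all $d_i\ge23$, then by \eqref{eq:23} we can choose $0<b_-<\min_i r_i(0)$ with $23\,a(b_-)>4\pi$. The same argument, applied to a smallest radius, keeps all radii above $b_-$.

For any triangulation, $u_i=\log\tanh(r_i/2)$ has the bounded derivative $u_i'=-\wt K_i$. So on bounded time intervals the solution stays in a compact subset of $\R^N_+$, and it therefore continues to $[0,\infty)$.
\end{proof}

\subsection{A Lyapunov function and uniqueness}
For $\br,\br^*\in\R^N_+$ define
\[
L(\br,\br^*)=\sum_{i=1}^N\int_{r_i^*}^{r_i}\frac{s-r_i^*}{\sinh s}\,ds .
\]
If both points lie in $[b_-,b_+]^N$, then
\begin{equation}\label{eq:L}
\frac{|\br-\br^*|^2}{2\sinh b_+}\le L(\br,\br^*)\le\frac{|\br-\br^*|^2}{2\sinh b_-}.
\end{equation}
If $\br(t)$ and $\br^*(t)$ both solve \eqref{eq:flow}, the chain rule gives
\begin{equation}\label{eq:dL}
\begin{split}
\frac{d}{dt}L(\br,\br^*)={}&-\big(\bK(\br)-\bK(\br^*)\big)\cdot(\br-\br^*)\\
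&+\sum_{i=1}^N\wt K_i(\br^*)\int_{r_i^*}^{r_i}\Big(\frac{\sinh r_i^*}{\sinh s}-1\Big)ds .
\end{split}
\end{equation}

\begin{proposition}\label{prop:unique}
A solution of \eqref{eq:flow} is determined by its initial value.
\end{proposition}

\begin{proof}
On a compact time interval two solutions stay in a common cube $[b_-,b_+]^N$. The first term in \eqref{eq:dL} is non-positive by Lemma~\ref{lem:monotone}, and the second is $O(|\br-\br^*|^2)$. By \eqref{eq:L}, $L'\le CL$ for some constant $C$. So $L$ vanishes identically if it vanishes at $t=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Tetra-degrees at least 23}

\begin{proof}[Proof of Theorem~\ref{thm:23}]
By \eqref{eq:23} there are $0<b_-<b_+$ with
\[
d_i\,a(b_+)<4\pi<d_i\,a(b_-)\qquad\text{for all } i.
\]
Let $B=[b_-,b_+]^N$. By \eqref{eq:barrier}, $\wt K_i<0$ on the face $r_i=b_-$ of $B$, and $\wt K_i>0$ on the face $r_i=b_+$. Let $P:\R^N\to B$ truncate each coordinate to $[b_-,b_+]$. By Brouwer's theorem, the map $\br\mapsto P(\br-\bK(\br))$ has a fixed point $\br^*\in B$. At a fixed point, $\wt K_i>0$ forces $r_i^*=b_-$, and $\wt K_i<0$ forces $r^*_i=b_+$. Both contradict the signs on the faces, so $\bK(\br^*)=0$. (This is the Poincar\'e--Miranda argument.)

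Now let $\br^*$ be any zero of $\bK$, and let $\br(t)$ be any solution. By Proposition~\ref{prop:existence} we may enlarge $B=[b_-,b_+]^N$ so that it contains $\br^*$ and the whole solution. Since $\br^*$ is a constant solution, \eqref{eq:dL} becomes
\begin{equation}\label{eq:decay}
\frac{d}{dt}L(\br(t),\br^*)=-\bK(\br(t))\cdot(\br(t)-\br^*)\le0 .
\end{equation}
If $\br^*$ is real, Lemma~\ref{lem:monotone} and \eqref{eq:L} give
\[
L'\le-c\,|\br-\br^*|^2\le-2\gamma L,\qquad \gamma:=c\sinh b_->0 .
\]
Integrating and using \eqref{eq:L} again, we obtain
\[
|\br(t)-\br^*|\le\sqrt{\frac{\sinh b_+}{\sinh b_-}}\;e^{-\gamma t}\,|\br(0)-\br^*|\qquad\text{for all } t\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Take any zero $\br^*$ of $\bK$. By \eqref{eq:decay}, the non-negative function $\bK(\br(t))\cdot(\br(t)-\br^*)$ is integrable on $[0,\infty)$. So it tends to $0$ along some sequence $t_n\to\infty$. Passing to a subsequence, we may assume that $\br(t_n)\to\overline{\br}\in B$. Then $\bK(\overline{\br})\cdot(\overline{\br}-\br^*)=0$, and the equality case of Lemma~\ref{lem:monotone} gives $\bK(\overline{\br})=0$. We may thus apply \eqref{eq:decay} with $\overline{\br}$ in place of $\br^*$. The function $L(\br(t),\overline{\br})$ is non-increasing and tends to $0$ along $t_n$. By \eqref{eq:L}, $\br(t)\to\overline{\br}$.
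\end{proof}

\subsection{Tetra-degrees at most 22}

\begin{proof}[Proof of Theorem~\ref{thm:22}]
Let $\epsilon=4\pi-22a_0$, which is positive by \eqref{eq:23}. By \eqref{eq:barrier} and $a<a_0$, we have $\wt K_i>\epsilon$ whenever $r_i$ is a largest radius. So $\bK$ has no zero.

Along a solution put $u_i=\log\tanh(r_i/2)$, and fix $C>\max_iu_i(0)$. If some $u_i(t)+\epsilon t$ reached $C$, then at the first such time its derivative would be non-negative and $r_i$ would be a largest radius. But that derivative is $\epsilon-\wt K_i<0$. Hence $\tanh(r_i(t)/2)<e^{C-\epsilon t}$ for all $i$ and $t$, and $\br(t)\to\bm0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
If $d\ge23$, then by \eqref{eq:23} there is $\rho>0$ with $d\,a(\rho)=4\pi$. The packing with all radii equal to $\rho$ is real and has zero curvature. By Theorem~\ref{thm:23} every solution converges to it exponentially fast. Any zero of $\bK$ is a constant solution, so there is no other zero. The case $d\le22$ is Theorem~\ref{thm:22}.
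\end{proof}

\end{document}
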